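# The directed Cheeger inequality loses a factor of n, even in degree two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mehta and Schulman showed that the least possible ratio of edge expansion to spectral gap, over $n\times n$ doubly stochastic matrices, has order between $1/n$ and $1/\sqrt n$. We show that it lies between $1/(2n-2)$ and $2/(n+1)$. Our main theorem is that order $1/n$ is attained even by simple unweighted $d$-regular digraphs, for every $d\ge2$. These digraphs have a uniform spectral gap, yet they have linear diameter and a linear-size set with a bounded number of outgoing arcs. We also construct digraphs cospectral with the de Bruijn digraphs whose edge expansion is $O(\log n/n)$.

## 1. Introduction

Let $P$ be an irreducible stochastic matrix on $n\ge 2$ states, with stationary distribution $\pi$ and eigenvalues $1=\lambda_1,\lambda_2,\dots,\lambda_n$. Put $Q(S)=\sum_{u\in S,\,v\notin S}\pi_uP_{uv}$ and
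$$
\phi(P)=\min_{0<\pi(S)\le 1/2}\frac{Q(S)}{\pi(S)},\qquad
\Delta(P)=\min_{i\ge2}(1-\operatorname{Re}\lambda_i),\qquad
\rho(P)=\max_{i\ge2}|\lambda_i| .
$$
These are the edge expansion, the spectral gap and the nontrivial spectral radius. Note that $\Delta\ge1-\rho$. A digraph is *$d$-regular* if all in-degrees and out-degrees equal $d$. Its walk matrix $P$ is its adjacency matrix divided by $d$.

For reversible chains, Cheeger's inequalities state that $\Delta/2\le\phi\le\sqrt{2\Delta}$. The upper bound holds without reversibility [Fi, MS]. To measure the failure of the lower bound, Mehta and Schulman [MS] introduced
$$
\Gamma(n)=\inf\{\phi(P)/\Delta(P): P \text{ is } n\times n,\text{ irreducible and doubly stochastic}\}.
$$

### Previous results

Mehta and Schulman proved $1/(35n)\le\Gamma(n)\le 1/\sqrt n$, the upper bound by a dense weighted example. Mehta [Me] proved $\phi\ge\Delta/(15n)$ for all chains and asked whether order $1/n$ is attained. His candidates, the "Chet matrices", would give $\phi\le 2\Delta/n$. Their nonnegativity was tested numerically up to $n=500$ and left as a conjecture.

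For regular digraphs of bounded degree, the best examples I know of are the de Bruijn digraphs, which have $\rho=0$ and $\phi=\Theta(1/\log n)$ (see [DT] and [MS, §3.1]). In the other direction, a uniform bound $\rho\le1-c$ does force logarithmic diameter and mixing time for normal and "almost-normal" digraphs [LLP, Pa].

### New results

The first theorem answers Mehta's question and determines $\Gamma(n)$ within a factor of 4.

**Theorem 1.** Every irreducible chain on $n\ge2$ states satisfies $\phi\ge \Delta/(2n-2)$. For every $n\ge2$ there is an irreducible doubly stochastic matrix with $\rho=0$ and $\phi\le 2/(n+1)$. Hence
$$\frac1{2(n-1)}\le\Gamma(n)\le\frac2{n+1}.$$

This example uses unbounded degrees and very small weights. The main theorem shows that neither is needed.

**Theorem 2.** For every $d\ge2$ there are constants $c,C>0$ and strongly connected $d$-regular digraphs, without loops or parallel arcs and with arbitrarily many vertices $n$, such that $\rho(P)\le1-c$ and:

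1. some set $S$ with $cn\le|S|\le n/2$ has at most $C$ outgoing arcs, so $\phi(P)=O(1/n)$;
2. the underlying undirected graph has diameter at least $cn$;
3. $\Delta\big((P+P^{T})/2\big)\le C/n^2$.

All three orders are extremal among *all* strongly connected $d$-regular digraphs. Indeed, any such digraph has $\phi\ge 2/(dn)$, diameter less than $n$, and symmetrized gap at least $\phi^2/2$. So, up to constants, a uniform eigenvalue gap guarantees nothing more about these quantities than connectivity does.

Theorem 2 also shows that two further bounds of [MS] have the optimal dependence on $n$: the bound $\Omega(\Delta^2/n^2)$ on the symmetrized gap, and the bound $O(n/\Delta)$ on the lazy mixing time. For the latter, recall that the mixing time is $\Omega(1/\phi)$.

At the cost of a logarithm in the expansion, all nontrivial eigenvalues can be made zero.

**Theorem 3.** Fix $d\ge2$ and let $n=d^k$, with $k$ sufficiently large.

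1. There is a $d$-regular digraph on $n$ vertices with $\rho=0$ and $\phi\le d^2k/n$.
2. There is a $d$-regular digraph on $n$ vertices with $\rho=0$ and directed diameter $\Omega_d\big(\sqrt{n/\log n}\big)$.

Here loops are unavoidable, since the adjacency matrix has trace $d$. Parallel arcs are allowed, but do not occur when $d=2$. These digraphs are cospectral with the de Bruijn digraphs. In particular they are aperiodic Ramanujan digraphs in the sense of [Pa].

The proofs use several classical ideas: Kemeny's constant [Hu], rank-one updates of stochastic matrices [Br], state splitting [LM], definite automata [PRS] and chip-firing [En]. We repeatedly use two facts. The products $XY$ and $YX$ have the same nonzero eigenvalues, with multiplicities. A doubly stochastic matrix for which $1$ is a simple eigenvalue is irreducible.

## 2. Proof of Theorem 1

**Lower bound.** Let $T_v=\min\{t\ge0:X_t=v\}$, and let $\kappa_{uv}=\mathbb E_uT_v+\mathbb E_vT_u$ be the commute time. Two standard facts hold for every finite irreducible chain [AF, Ch. 2; Hu]:

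- $\sum_{u,v}\pi_u\pi_v\,\mathbb E_uT_v=\sum_{i\ge2}(1-\lambda_i)^{-1}$.
- For $u\ne v$, the expected number of transitions $x\to x'$ during a round trip from $u$ to $v$ and back is $\kappa_{uv}\pi_xP_{xx'}$.

If $u\in S$ and $v\notin S$, the round trip leaves $S$ at least once, so $\kappa_{uv}Q(S)\ge1$. Since $|1-\lambda_i|\ge\Delta$ for $i\ge 2$,
$$
\frac{\pi(S)\pi(S^c)}{Q(S)}\le\sum_{u\in S,\,v\notin S}\pi_u\pi_v\kappa_{uv}\le\sum_{i\ge2}\frac1{1-\lambda_i}\le\frac{n-1}{\Delta}.
$$
Using $\pi(S^c)\ge1/2$ gives the bound. (For undirected graphs, a conductance bound for Kemeny's constant appears in [A+].)

**Upper bound.** Let $m=\lfloor n/2\rfloor$. Divide the states into a directed path on $n-m$ states and a set $S$ of $m$ states. Let $M$ be the chain that moves deterministically along the path, and moves to a uniformly random state of $S$ from the end of the path and from every state of $S$.

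The matrix $M$ is block triangular, with eigenvalues $1,0,\dots,0$. Its column sums $s_j$ are $0$ or $1$ on the path and $1+1/m$ on $S$. Define
$$
P=\frac m{m+1}M+\mathbf 1v^T,\qquad v_j=\frac1n\Big(1-\frac{m}{m+1}s_j\Big)\ge0 .
$$
Every column of $P$ sums to $1$. So does every row, because $\sum_j v_j=1/(m+1)$.

On the quotient $\mathbb C^n/\langle\mathbf 1\rangle$, the map induced by $P$ is a multiple of the nilpotent map induced by $M$. Hence $\rho(P)=0$ and $\Delta(P)=1$. Finally $v$ vanishes on $S$, so each state of $S$ leaves $S$ with probability exactly $1/(m+1)\le2/(n+1)$. ∎

## 3. Proof of Theorem 2

The core of the proof is the following statement.

**Proposition 4.** For every $\ell\ge4$ there is an irreducible chain with $\Theta(8^\ell)$ states such that:

- (a) $\rho\le4/5$;
- (b) all transition probabilities are multiples of $1/64$, and some stationary measure takes values in $\{1,\dots,256\}$;
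- (c) there is a directed path of $8^\ell/32$ states, each having just one predecessor and one successor in the chain.

The idea is as follows. From a hub, the walk passes through a delay line whose length is uniformly distributed over $L$ values, where $L$ is comparable to the number of states. It then usually waits in a de Bruijn graph before returning to the hub. Walks that were delayed less are more likely to skip this wait. We make the compensation exact, so that the long delays cancel out of the characteristic polynomial.

### 3.1 Timed chains

A *timed chain* is a Markov chain on a finite set of *junctions* in which each arc has a positive integer duration. An arc of probability $\alpha$ and duration $t$ has *weight* $\alpha z^t$. A polynomial weight denotes parallel arcs, one for each monomial. Let $W(z)$ be the matrix of weights.

Subdividing each arc into unit steps gives an ordinary chain $P$. Each new state has one predecessor and one successor. A stationary measure $\mu$ of $W(1)$ extends to one of $P$, by giving mass $\alpha\mu(u)$ to each new state on an arc of probability $\alpha$ out of $u$.

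The new states span a nilpotent block of $P$, so taking a Schur complement gives $\det(I-zP)=\det(I-W(z))$. Fix a junction $o$. Let $W^\circ$ be $W$ with the row and column of $o$ deleted, and let $R(z)$ be the generating function of the first return time to $o$. A second Schur complement gives
$$
\det(I-zP)=\det(I-W^\circ(z))\,(1-R(z)). \tag{1}
$$

### 3.2 The construction

Set
$$
p=8^{-\ell},\qquad J=3\ell-4,\qquad L=2^J=\frac1{16p},
$$
$$
y=z^\ell,\qquad g=\frac{z/2}{1-z/2},\qquad \psi=\frac{1+z}2,\qquad [k]=1+z+\dots+z^{k-1}.
$$
The timed chain consists of a hub $o$ and four parts.

**The reservoir.** Its junctions are the words in $\{0,\dots,7\}^\ell$. Each word $x_1\cdots x_\ell$ has an arc of weight $z/8$ to each of its eight shifts $x_2\cdots x_\ell x$. The arcs that would enter the word $w=0\cdots01$ are redirected to $o$.

**The delay line.** Its junctions are $(j,\sigma)$ for $0\le j\le J$ and $\sigma=\pm$. The hub has an arc of weight $z/2$ to each of $(0,+)$ and $(0,-)$.

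From $(j,\sigma)$ with $j<J$, the walk draws a fair bit $\beta_j$ and moves to level $j+1$ in time $1+\beta_j2^j$. Independently, with probability $1/2$ it keeps its sign. Otherwise it overwrites the sign, by $+$ if $\beta_j=0$ and by $-$ if $\beta_j=1$. Write $a=(J,+)$ and $b=(J,-)$.

**The plain line.** Its junctions are $q_1,\dots,q_\ell$. Each has a loop of weight $z/2$ and an arc of weight $z/2$ to the next junction. The junction after $q_\ell$ is $w$.

**The filter.** Its junctions are $\langle k,i,\sigma\rangle$, with layer $1\le k\le\ell$, channel $1\le i\le4$ and sign $\sigma=\pm1$. Let
$$
M=\begin{pmatrix}\frac12&\frac12&\frac12&\frac12\\0&0&0&0\\0&0&1&1\\0&0&-1&-1\end{pmatrix}.
$$
The arcs out of $\langle k,i,\sigma\rangle$ are as follows.

- *Within the layer:* if $i\le3$, a loop of weight $z/2$. If $i=4$, an arc of weight $z/4$ to each of $\langle k,4,+\rangle$ and $\langle k,4,-\rangle$.
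- *If $k<\ell$:* an arc of weight $z(1+\sigma\sigma'M_{ij})/16$ to each $\langle k+1,j,\sigma'\rangle$.
- *If $k=\ell$ and $i=3$:* an arc of weight $z/2$, going to $o$ if $\sigma=+$ and to $w$ if $\sigma=-$.
- *If $k=\ell$ and $i\ne3$:* an arc of weight $z/4$ to each of $o$ and $w$.

**The connections.** The remaining arcs leave $a$ and $b$:
$$
\begin{aligned}
b\to q_1&:\ \ \frac{z(1+z)(1+y)}4, &
a\to q_1&:\ \ z\Big(\frac{5+y}{16}+\frac{z(1+y)}4\Big),\\
a\to\langle1,i,+\rangle&:\ \ \frac{zy^2}{64}, &
a\to\langle1,i,-\rangle&:\ \ \frac{zy}{64}\qquad(1\le i\le4).
\end{aligned}
$$

At every junction the outgoing probabilities are multiples of $1/64$ and sum to $1$. Every junction can reach $o$ and be reached from $o$.

Let $P$ be the subdivided chain. It has $8^\ell+O(L)+O(\ell)$ states. An arc of duration $1+2^{J-1}$ in the delay line contributes a path of $L/2=8^\ell/32$ states. This proves (c).

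For (b), assign the following mass to each junction of each part.

| hub | delay line | plain line | filter | reservoir |
|---|---|---|---|---|
| $1$ | $1/2$ | $15/8$ | $1/64$ | $31/32$ |

We check stationarity.

- In the delay line it follows from the symmetry between the two signs.
- The flow entering the plain line is $\frac12+\frac12\cdot\frac78=\frac{15}{16}$, and the loops double it.
- Each filter junction receives $1/128$ from its own layer. It receives another $1/128$ from $a$ or from the previous layer, since the terms $\sigma\sigma'M_{ij}$ cancel when summed over $\sigma$.
- The filter sends $1/32$ to each of $o$ and $w$. Thus $w$ receives $\frac{15}{16}+\frac1{32}=\frac{31}{32}$. Every other word receives $\frac{31}{32}$ from its eight predecessors, and $o$ receives $\frac{31}{32}+\frac1{32}=1$.

The only arcs that get subdivided start in the delay line, so the masses of the new states are multiples of $\frac12\cdot\frac1{64}$. Multiplying all masses by $128$ proves (b).

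### 3.3 Three generating functions

Let $F$ be the generating function of the travel time from $w$ to $o$.

**Lemma 5.** The reservoir block of $I-W^\circ$ has determinant $1-z+py$, and
$$F=\frac{py}{1-z+py},\qquad\text{equivalently}\qquad py(1-F)=(1-z)F. \tag{2}$$

*Proof.* Let $Z$ be the unmodified de Bruijn walk matrix. All entries of $Z^\ell$ equal $p$, so $\det(I-zZ)=1-z$.

No nonempty proper prefix of $w$ is a suffix of $w$. Hence $Z^t(w,w)$ equals $0$ for $0<t<\ell$ and equals $p$ for $t\ge\ell$. Since $F$ is the first-return generating function of $w$ under $Z$,
$$\frac1{1-F}=(I-zZ)^{-1}(w,w)=1+\frac{py}{1-z}.$$
This gives (2). The reservoir block of $W^\circ$ is $zZ$ with column $w$ set to zero. By Cramer's rule, the required determinant is $\det(I-zZ)\cdot(I-zZ)^{-1}(w,w)=1-z+py$. ∎

Let $A$ and $B$ be the total weights of the paths through the delay line from $o$ to $a$ and from $o$ to $b$.

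**Lemma 6.** $\ L(1-z)A+\psi\,(A+B)=z^{J+1}$.

*Proof.* The travel time is $J+1+t$, where $t=\sum_j\beta_j2^j$ is uniform on $\{0,\dots,L-1\}$. So $A+B=z^{J+1}[L]/L$.

The last overwrite of the sign occurs at stage $j$ with probability $2^{j-J}$. With probability $2^{-J}$ there is none. Given the bits, the final sign is therefore $+$ with probability
$$\sum_{j<J}2^{j-J}(1-\beta_j)+2^{-J-1}=\frac{L-t-\frac12}{L}.$$
Thus $A=z^{J+1}L^{-2}\sum_{t<L}(L-t-\frac12)z^t$, and
$$
L(1-z)A=z^{J+1}\Big(1-\frac{\frac12+z+\dots+z^{L-1}+\frac12z^L}{L}\Big)=z^{J+1}\Big(1-\frac{\psi\,[L]}L\Big).\qquad∎
$$

**Lemma 7.** Start at $\langle1,i,\sigma\rangle$, with $\sigma$ fixed and $i$ uniform. The time to reach $o$ has generating function
$$g^\ell\Big(\frac{1+F}2+\sigma p\,[\ell]\,(1-F)\Big).$$

*Proof.* Let $E_o$ and $E_w$ be the total weights of the paths that exit the filter to $o$ and to $w$. The walk leaves its current layer with probability $1/2$ at each step, so $E_o+E_w=g^\ell$.

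Suppose the walk enters layer $k$ at time $\tau_k$, at the junction $\langle k,i_k,\sigma_k\rangle$. Define a row vector by
$$v_k(i)=\mathbb E\big[\sigma_kz^{\tau_k}\mathbf 1_{\{i_k=i\}}\big].$$
Then $v_1=\frac\sigma4(1,1,1,1)$.

In channels $1,2,3$ the sign is preserved during the stay in a layer, so the stay contributes a factor $g$. In channel $4$ the sign is randomized unless the walk leaves at its first step, so the factor is $z/2=g\,(1-z/2)$. A departure from channel $i$ with sign $\varepsilon$ has signed probability $\sum_{\sigma'}\sigma'(1+\varepsilon\sigma'M_{ij})/8=\varepsilon M_{ij}/4$ of entering channel $j$. Hence
$$v_{k+1}=g\,v_k\operatorname{diag}(1,1,1,1-z/2)\,M/4.$$
This map sends $(1,1,e,e)$ to $\frac g8(1,1,1+ze,1+ze)$. By induction,
$$v_k=\frac\sigma4\Big(\frac g8\Big)^{k-1}(1,1,[k],[k]).$$
In the last layer only channel $3$ distinguishes $o$ from $w$, so $E_o-E_w=g\,v_\ell(3)=2\sigma p\,g^\ell[\ell]$. The required generating function is $E_o+E_wF$. ∎

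### 3.4 The cancellation

Let $F_a$ and $F_b$ be the generating functions of the travel times from $a$ and from $b$ to $o$. Put
$$K=zg^\ell\,\frac{1+y}2\,F.$$
The plain line contributes a factor $g^\ell$, so $F_b=\psi K$. By Lemma 7,
$$
\frac{F_a}{zg^\ell}=\Big(\frac{5+y}{16}+\frac{z(1+y)}4\Big)F+\frac{y^2+y}{32}(1+F)+\frac{y^2-y}{16}\,p\,[\ell]\,(1-F).
$$
By (2) and the identity $(1-z)[\ell]=1-y$, the last term equals $-(1-y)^2F/16$. Subtracting $F_b/(zg^\ell)=(1+z)(1+y)F/4$, we get
$$
\frac{32\,(F_a-F_b)}{zg^\ell}=(2-6y)F+(y+y^2)(1+F)-2(1-y)^2F=(1+y)\,y\,(1-F).
$$
By (2) again, $y(1-F)=16L(1-z)F$. Therefore $F_a-F_b=L(1-z)K$, and Lemma 6 gives
$$
R=AF_a+BF_b=\big(L(1-z)A+\psi(A+B)\big)K=z^{J+1}K .
$$
The long delays have disappeared. We have $R=HF$, where
$$H=z^{J+2}g^\ell\,\frac{1+y}2.$$

Order the junctions other than $o$ as follows: the delay line, the filter layer by layer, the plain line, the reservoir. Then $W^\circ$ is block triangular. The diagonal blocks of $I-W^\circ$ have these determinants:

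- $1$ for the delay line;
- $(1-z/2)^7$ for each filter layer;
- $1-z/2$ for each junction of the plain line;
- $1-z+py$ for the reservoir.

Equations (1) and (2) now give
$$
\det(I-zP)=\Big(1-\frac z2\Big)^{8\ell}\,(1-z)\,\Big(1+py\,\frac{1-H(z)}{1-z}\Big). \tag{3}
$$

The function $H$ is a probability generating function with radius of convergence $2$. So the Taylor coefficients of $(1-H)/(1-z)$ are tail probabilities, and are nonnegative. Let $r=5/4$. Since $g(r)=5/3$, we have $H(r)\le r^{4\ell}(5/3)^\ell$. For $|z|\le r$ and $\ell\ge4$,
$$
\Big|py\,\frac{1-H(z)}{1-z}\Big|\le p\,r^\ell\,\frac{H(r)-1}{r-1}\le4\Big(\frac{5r^5}{24}\Big)^{\ell}<4\Big(\frac23\Big)^{\ell}<1 .
$$
Thus the only zero of (3) in $|z|\le5/4$ is a simple zero at $1$. This proves (a) and completes the proof of Proposition 4. ∎

### 3.5 Passing to a simple d-regular digraph

**Making the chain doubly stochastic.** Let $m(u)\in\{1,\dots,256\}$ be the stationary measure from Proposition 4. Replace each state $u$ by $m(u)$ copies. Move from each copy of $u$ to each copy of $v$ with probability $P_{uv}/m(v)$.

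The resulting matrix $P'$ is doubly stochastic, because $m$ is stationary. We can write $P'=XPY$, where $X$ sends a copy to its original and $Y$ picks a uniform copy. Since $YX=I$, the nonzero spectrum is unchanged.

All entries of $P'$ are multiples of $1/D$, where $D=64\operatorname{lcm}(1,\dots,256)$. So $P'$ is the walk matrix of a $D$-regular digraph with loops and parallel arcs.

Fix $k\ge2$ with $d^k\ge D$, and add $d^k-D$ loops at every vertex. This gives a $d^k$-regular digraph $G_1$ on $n_1=\Theta(8^\ell)$ vertices. Its walk matrix $P_1$ satisfies
$$\rho(P_1)\le\rho_1:=1-\frac{D}{5d^k}<1.$$

**Reducing the degree.** Replace every vertex of $G_1$ by the following fixed gadget.

Take $k$ layers, each a copy of $\{0,\dots,d-1\}^{k-1}$, and join each word to its $d$ shifts in the next layer. Give each vertex of the first layer $d$ input slots, and give each vertex of the last layer $d$ outgoing arcs. Each of these $d^k$ arcs leads to its own copy of the complete loopless digraph on $d+1$ vertices with one arc $s\to t$ deleted. The arc enters this copy at $t$, and $s$ gets one output slot.

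The gadget has $d^k$ input slots and $d^k$ output slots. Joining the slots according to the arcs of $G_1$ gives a $d$-regular digraph $G$ without loops or parallel arcs, on $n=\Theta_d(8^\ell)$ vertices. Let $P_G$ be its walk matrix.

A walk entering a gadget leaves through a uniformly random output slot, independently of the time it spends inside. The generating function $\gamma(z)$ of that time does not depend on the input slot. Both $k+2$ and $k+3$ are possible times.

Let $N$ be the substochastic matrix of transitions inside one gadget. Its spectral radius is less than $1$, since every vertex can reach an output slot. Write $P_G=I\otimes N+X'Y'$. Here, for an arc $e$ of $G_1$, we set $X'(u,e)=1/d$ if $e$ now starts at $u$, and $Y'(e,v)=1$ if $e$ now ends at $v$. All other entries are zero. The previous paragraph says that
$$zY'(I-zI\otimes N)^{-1}X'=\gamma(z)E,$$
where $E(e,f)=d^{-k}$ if the head of $e$ is the tail of $f$ in $G_1$, and $E(e,f)=0$ otherwise. Factoring $E$ through the vertices of $G_1$ shows that it has the same nonzero spectrum as $P_1$. Therefore
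$$
\det(I-zP_G)=\det(I-zN)^{n_1}\,(1-\gamma(z))\prod_{i\ge2}\big(1-\lambda_i(P_1)\gamma(z)\big).
$$

Because two consecutive times are possible, the only zero of $1-\gamma$ in the closed unit disc is $z=1$. It is simple, since $\gamma'(1)>0$. Hence there is $r_d>1$, depending only on $d$, such that on $|z|\le r_d$:

- $\det(I-zN)\ne0$;
- $1-\gamma$ has no other zero;
- $|\gamma(z)|\le\gamma(r_d)<1/\rho_1$.

It follows that $1$ is a simple eigenvalue of $P_G$, that $G$ is strongly connected, and that $\rho(P_G)\le1/r_d$.

### 3.6 The geometry of G

Let $V_i$ be the set of vertices of $G$ arising from the $i$-th state of the path in Proposition 4(c), for $1\le i\le m$, where $m=L/2=\Theta_d(n)$. These sets are disjoint and nonempty, and their sizes are at most a constant $C_0=C_0(d)$. For $1<i<m$, all in-neighbours and out-neighbours of $V_i$ lie in $V_{i-1}\cup V_i\cup V_{i+1}$.

1. The set $S=V_2\cup\dots\cup V_{\lfloor m/(2C_0)\rfloor}$ has size $\Omega_d(n)$ and at most $n/2$. At most $2dC_0$ arcs leave it.
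2. The undirected distance from $V_{\lfloor m/2\rfloor}$ to $V_1\cup V_m$ is at least $\lfloor m/2\rfloor-1$.
3. Let $f=\min(i-1,m-i)$ on $V_i$, and $f=0$ elsewhere. Then $f$ changes by at most $1$ along any arc, so its Dirichlet form is at most $1/2$. There are $\Omega_d(n)$ vertices with $f\le m/8$ and $\Omega_d(n)$ vertices with $f\ge m/4$, so the variance of $f$ is $\Omega_d(n^2)$. The variational principle gives $\Delta((P_G+P_G^T)/2)=O_d(n^{-2})$.

This proves Theorem 2. ∎

## 4. Proof of Theorem 3

Consider a digraph with all out-degrees equal to $d$. Call positive vertex weights $\mu$ *balanced* if $d\,\mu(v)=\sum_{u\to v}\mu(u)$ for every $v$, where the sum is over arcs.

**Lemma 8.** Suppose the weights are balanced and belong to $\{1,d,d^2,\dots\}$. Then each vertex $v$ can be replaced by $\mu(v)$ copies so as to obtain a $d$-regular digraph with the same nonzero spectrum. The out-arcs of each copy of $v$ project bijectively onto the out-arcs of $v$.

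*Proof.* Take a vertex $v$ of maximum weight $d^e>1$. The tail weights of its in-arcs are powers of $d$, are at most $d^e$, and sum to $d^{e+1}$. List them in decreasing order. Each partial sum is divisible by the next term, so the partial sums hit every multiple of $d^e$ up to $d^{e+1}$. The in-arcs therefore split into $d$ groups of weight $d^e$.

Replace $v$ by $v_1,\dots,v_d$, each of weight $d^{e-1}$. Direct the $i$-th group to $v_i$. Then give every $v_j$ a copy of every out-arc of $v$, including any redirected loops. The weights remain balanced.

Let $X$ be the matrix of the projection from new vertices to old vertices, and let $Y(u,v')$ count the arcs out of the old vertex $u$ that were assigned the new head $v'$. The old adjacency matrix is $YX$ and the new one is $XY$, so the nonzero spectrum is unchanged. Repeat until all weights equal $1$. Balance then says that all in-degrees equal $d$. ∎

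**Proposition 9.** Let $s\ge2$ and $h$ be integers with $h\le d^{s-1}$ and $sd^s\le d^{h-1}$. There is a $d$-regular digraph on $d^{h+s}$ vertices with $\rho=0$, with $\phi\le d^{-h}$, and with directed diameter at least $d^{s-1}-1$.

*Proof.* We build an automaton on $d$ letters. One letter is called the *hit* and the others are *misses*. Each state has a *level* in $\{0,\dots,h\}$. A miss always leads to level $0$, and the hit leads from level $i$ to level $\min(i+1,h)$. The hypotheses imply $s<h$.

**Root and tree.** The root is the only state of level $h$. It has weight $d^s$ and a loop labelled by the hit.

The tree states are the words $u$ of length $1,\dots,s$ that begin with a miss. The state $u$ has weight $d^{s-|u|}$, and its level is its number of trailing hits. A miss $x$ sends the root to the word $x$. For $|u|<s$, a letter $x$ sends $u$ to $ux$.

The $(d-1)d^s$ arcs leaving words of length $s$ are left *pending*. Their heads are not yet chosen, but each has a prescribed level.

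**Firing.** To *fire* a level $i<h$, take the $d$ oldest pending arcs of level $i$ and give them a common new head, of level $i$ and weight $1$. The $d$ out-arcs of this new state become pending, except that when $i=h-1$ its hit arc goes straight to the root. So firing level $h-1$ reduces the number of pending arcs by one, and other firings preserve it.

Fire a positive level whenever possible, and otherwise fire level $0$. Stop as soon as exactly $(d-1)d^{s-1}$ arcs are pending. Until then more than $(d-1)h$ arcs are pending, so some level can fire.

Let $c_i$ be the number of pending arcs of level $i$, and put
$$\Phi=\sum_{i=1}^{h-1}c_id^{i-1}.$$
Initially $c_i\le d^{s+1-i}$ for $i\le s$ and $c_i=0$ for $i>s$, so $\Phi\le sd^s\le d^{h-1}$. Firing level $0$ increases $\Phi$ by $1$. This happens only when $c_i\le d-1$ for all $i\ge1$, in which case $\Phi\le d^{h-1}-1$. Firing level $h-1$ decreases $\Phi$ by $d^{h-1}$, and all other firings preserve it. Thus $\Phi\le d^{h-1}$ always, and $\Phi=0$ after each firing of level $h-1$.

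Firing a positive level decreases $\sum_{i\ge1}c_i$. So an infinite run would fire level $0$ infinitely often. Since $\Phi$ is bounded, it would also fire level $h-1$ infinitely often, which is impossible. The process therefore stops. It does so just after a firing of level $h-1$, when all pending arcs have level $0$.

**Reservoir.** For each miss $x$ and each $0\le i<h$, add a state $(x,i)$ of level $i$ and weight $d^{s+h-2-i}$. A miss $x'$ sends it to $(x',0)$. The hit sends it to $(x,i+1)$, or to the root if $i=h-1$. Attach $d^{s-1}$ of the remaining pending arcs to each state $(x,0)$.

**Weights.** The reservoir has total weight $d^{s-1}(d^h-1)$. So $(x,0)$ receives weight $d^{s-1}(d^h-1)+d^{s-1}=d\,\mu(x,0)$. Balance is immediate at every other non-root state. It then holds at the root too, since the two sides of the balance equations have the same sum.

Let $\mu_i$ be the total weight of level $i$, and let $n=\sum_i\mu_i$. Balance gives
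$$d\mu_0=(d-1)n,\qquad d\mu_{i+1}=\mu_i\quad(i\le h-2),\qquad (d-1)\mu_h=\mu_{h-1}.$$
Since $\mu_h=d^s$, we get $n=d^{h+s}$.

**Spectrum.** We claim that every sufficiently long word sends all states to the same state. If the word contains $h$ consecutive hits, all runs meet at the root.

Otherwise, any $h$ consecutive letters include a miss. After the first miss, the level equals the number of trailing hits, so the root is never visited again. The tree states and fired states span an acyclic digraph. Hence within a bounded number of steps every run enters the reservoir, and it stays there. The next miss $x$ sends all runs to $(x,0)$. This proves the claim.

A power of the adjacency matrix therefore has identical rows, so its only nonzero eigenvalue is $d$, with multiplicity one. Lemma 8 now gives a $d$-regular digraph on $n$ vertices with $\rho=0$. When $d=2$, the two out-arcs of a vertex lead to different levels, so there are no parallel arcs.

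**Expansion.** The copies of the reservoir states form a set of $d^{s-1}(d^h-1)<n/2$ vertices with $(d-1)d^{s-1}$ outgoing arcs. Hence
$$\phi\le\frac{d-1}{d(d^h-1)}\le d^{-h}.$$

**Diameter.** Let $T$ be the total number of firings of level $0$. Level $h-1$ fires $(d-1)^2d^{s-1}$ times, so tracking $\Phi$ gives $T\ge(d^{s-1}-1)d^{h-1}$.

Give the root and the tree states *clock* $0$, and give the reservoir states clock $T$. The clock of a fired state is the number of level-$0$ firings up to and including its creation.

An arc of level $0$ stays pending for at most $d^s\le d^{h-1}$ firings of level $0$, because the oldest arcs are used first. While an arc of positive level stays pending, $\Phi$ cannot drop to $0$ and so never decreases. Such an arc therefore also waits for at most $d^{h-1}$ firings of level $0$.

Thus no arc increases the clock by more than $d^{h-1}$. Every path from the root to the reservoir has length at least $d^{s-1}-1$. Paths in the regular digraph project to paths in the automaton, so the same bound holds there. ∎

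To deduce Theorem 3, put $h=k-s$.

For part 1, take $s=\lceil\log_dk\rceil+1$. The hypotheses of Proposition 9 hold for large $k$, and $\phi\le d^s/n\le d^2k/n$.

For part 2, take the largest $s$ with $sd^{2s+1}\le n$. Then $d^s=\Omega_d(\sqrt{n/\log n})$, and the hypotheses again hold for large $k$. ∎

## 5. Remaining questions

I do not know whether the logarithm in Theorem 3(1) can be removed while keeping $\rho=0$ and bounded degree. Theorem 1 leaves a factor of 4 in the value of $\Gamma(n)$. It attains the bound for which the Chet matrices were designed, but does not decide whether those particular matrices are nonnegative.
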